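# SINGULAR CONTROL WITH STATE CONSTRAINTS: A SHORT PROOF VIA BOUNDED SUBSOLUTIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of a theorem of Atar and Budhiraja on singular control of a Brownian motion confined to a convex cone. The theorem identifies the value function, in both the weak and the strong formulation, with the unique constrained viscosity solution of

$$[(\mathcal L+\beta)f-\ell]\vee\mathcal H(Df)=0 \tag{0.1}$$

in suitable classes of functions. The main step is to show that every nonnegative viscosity subsolution of polynomial growth is a pointwise limit of bounded classical subsolutions. These can be inserted in Itô's formula along any admissible control, and they are test functions for any supersolution. The argument also removes the nondegeneracy hypothesis of the original theorem.

**1. Introduction.** This paper concerns the problem of keeping a process $X=x+B+GY$ in a closed convex cone $\mathbb X$ at minimal discounted cost. Here $B$ is a Brownian motion, and the control $Y$ has increments in a second cone. Such problems arise from queueing networks in heavy traffic [9]. Atar and Budhiraja ([1], Theorem 2.1) proved that the value function solves (0.1) with Soner's state constraint boundary condition [14]. Under a nondegeneracy hypothesis, they also proved uniqueness and the equality of the weak and strong values. Uniqueness is delicate, since it can fail among functions of polynomial growth.

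The proof in [1], which is the only one we know of, has several stages. Solvability is derived from two dynamic programming principles, one of which requires a reduction to feedback controls. Uniqueness is first proved on bounded domains, by doubling variables and applying the theorem on sums of [7]. It is then transferred to the cone through a family of exit time problems, whose nearly optimal controls are joined in an infinite sequence. The Skorohod problem is used throughout to preserve admissibility. A related problem on a bounded domain was treated by Atar, Budhiraja and Williams [2], again by dynamic programming and viscosity comparison.

Our proof replaces these stages by one approximation result, Proposition 4.1. A subsolution is first averaged against a kernel supported inside $\mathbb X$, which makes it smooth up to the boundary. It is then composed with a bounded concave function whose slope decreases on a logarithmic scale. The composition preserves the gradient constraint, and the error in the second-order inequality is a small multiple of $1+\ell$.

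The theorem then follows in a few steps. Itô's formula shows that every subsolution lies below the weak value $\overline V$. The strong value $V$ is a subsolution, so $V=\overline V$, and this function is the largest subsolution. A largest subsolution is necessarily a supersolution. Finally, a bounded classical subsolution is compared with a supersolution by looking at a single minimum point. The only dynamic programming that remains is one inequality for $V$, in which the controller waits for a short time before acting.

Several ingredients are known. The representation of a value function by smooth subsolutions goes back, for diffusions, to Fleming and Vermes [8]. Mollifying subsolutions of convex equations is a standard method; see Krylov [12] and Barles and Jakobsen [3]. Lemma A.1, which we prove directly, is a constant coefficient case of the equivalence of viscosity and distribution subsolutions (Ishii [11]). The passage from maximality to the supersolution property is Ishii's version of Perron's method [10]. For the link between maximal subsolutions and state constraints, see Capuzzo-Dolcetta and Lions [6]. Perturbation by a strict subsolution is described in [7], Section 5.C, and is used in [1, 2]. The lower bound in Lemma 3.1, inequality (3.5) and the finite partition argument of Section 7 have counterparts in [1]; see also [5]. The stochastic Perron method [4, 13] is another way to avoid dynamic programming, but it takes a comparison theorem as input. Logarithmic cutoffs are familiar in analysis. Our contribution is to use one to make subsolutions bounded, which is what disposes of the unbounded domain.

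Section 2 states the problem and the theorem, and Section 3 contains three elementary lemmas. Solvability and uniqueness are proved in Sections 4 and 5. The two propositions on which they rest are proved in Sections 6 and 7, and the mollification lemma is in the Appendix. No result of [1] is used. From stochastic analysis we need only Itô's formula, the strong Markov property and moment bounds for Brownian motion.

We close with notation. $C_+(\mathbb X)$ is the class of nonnegative continuous functions on $\mathbb X$. Its members of polynomial growth form $C_{\mathrm{pol},+}(\mathbb X)$, and its bounded members form $C_{\mathrm b,+}(\mathbb X)$. The functions $f\in C_{\mathrm{pol},+}(\mathbb X)$ whose level sets $\{f\le r\}$ are compact form $C^c_{\mathrm{pol},+}(\mathbb X)$. A subscript $c$, as in $C_c^\infty$, indicates compact support. We write $S^o$ for the interior of $S$, $|\cdot|$ for Euclidean and operator norms, and $|B|^*_t=\sup_{s\le t}|B_s|$. RCLL means right-continuous with left limits. The positive constants $c,c_1,c_2$ may change from line to line.

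**2. Setting and main result.** The setting is that of [1]. Let $G$ be a $k\times p$ matrix of rank $k$. Let $\mathbb X\subset\mathbb R^k$, $\mathbb Y\subset\mathbb R^p$ and $\mathbb U=G\mathbb Y$ be closed convex cones with nonempty interiors, such that

$$\mathbb U\cap\mathbb X^o\ne\varnothing. \tag{2.1}$$

Assume that there are unit vectors $\widehat u_1,\widehat y_1$ and a constant $a_0>0$ with

$$\widehat u_1\cdot z\ge a_0|z|,\quad z\in\mathbb X\cup\mathbb U,\qquad\qquad \widehat y_1\cdot y\ge a_0|y|,\quad y\in\mathbb Y. \tag{2.2}$$

Fix $\widehat y_0\in\mathbb Y$ such that $\widehat u_0=G\widehat y_0$ is a unit vector in $\mathbb X^o$.

A *system* $\Phi=(\Omega,\mathcal F,(\overline{\mathcal F}_t),\mathbb P,B)$ consists of a filtered probability space satisfying the usual conditions and a $k$-dimensional $(\overline{\mathcal F}_t)$-Brownian motion $B$. The motion starts at $0$ and has drift $b$ and covariance $\Sigma$, which may be degenerate. The completed filtration of $B$ is denoted by $(\mathcal F_t)$.

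DEFINITION 2.1 (*Admissible control*). Given $\Phi$ and $x\in\mathbb X$, let $\overline{\mathcal A}(\Phi,x)$ be the set of $(\overline{\mathcal F}_t)$-adapted RCLL processes $Y$ such that, almost surely, $Y_0\in\mathbb Y$, $Y_t-Y_s\in\mathbb Y$ for $s<t$, and

$$X_t=x+B_t+GY_t\in\mathbb X,\qquad t\ge0. \tag{2.3}$$

Its $(\mathcal F_t)$-adapted members form $\mathcal A(\Phi,x)$, or $\mathcal A(x)$ for short.

We set $Y_{0-}=0$ and $X_{0-}=x$, so that $Y_0$ counts as a jump. By (2.2), the paths of $Y$ have locally finite variation. Let $d|Y|$ be the variation measure and $Y^\circ=dY/d|Y|$. By differentiation of measures, $Y^\circ_s$ is a unit vector in $\mathbb Y$ for $d|Y|$-a.e. $s$. Writing $h(dY_s)=h(Y_s^\circ)\,d|Y|_s$, the cost is

$$J(x,Y)=J(\Phi,x,Y)=\mathbb E\int_{[0,\infty)}e^{-\beta s}\,[\ell(X_s)\,ds+h(dY_s)], \tag{2.4}$$

where $\beta>0$. The function $h:\mathbb Y\to[0,\infty)$ is Lipschitz, convex and positively homogeneous of degree one. In particular, it is subadditive. The function $\ell\in C_+(\mathbb X)$ satisfies, for some $m\ge0$ (the exponent $m_\ell$ of [1]) and positive constants $c_{\ell,i}$,

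$$c_{\ell,1}|x|^m-c_{\ell,2}\le\ell(x)\le c_{\ell,3}(1+|x|^m),\qquad x\in\mathbb X. \tag{2.5}$$

There is also a function $\widehat m$ with $\widehat m(0+)=0$ such that, for all $r,\delta>0$ and $x,x'\in\mathbb X$,

$$|\ell(x)-\ell(x')|\le\widehat m(\delta)(1+r^m)\qquad\text{if } |x|,|x'|<r+1 \text{ and } |x-x'|\le\delta. \tag{2.6}$$

These assumptions are always in force. The next one is used only where it is mentioned:

$$h(y)\ge c_h|y|,\qquad y\in\mathbb Y,\quad\text{for some } c_h>0. \tag{2.7}$$

The strong and weak value functions are

$$V(x)=\inf_{Y\in\mathcal A(\Phi,x)}J(\Phi,x,Y),\qquad \overline V(x)=\inf_\Phi\ \inf_{Y\in\overline{\mathcal A}(\Phi,x)}J(\Phi,x,Y).$$

An $(\mathcal F_t)$-adapted control is a nonanticipating functional of $B$, so $V$ is the same for all systems. Clearly $\overline V\le V$.

Let $\mathbb Y_1=\{y\in\mathbb Y:|Gy|=1\}$ and

$$\mathcal L=-\tfrac12\operatorname{trace}(\Sigma D^2)-b\cdot D,\qquad \mathcal H(q)=\sup_{y\in\mathbb Y_1}[-Gy\cdot q-h(y)].$$

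The dynamic programming equation is

$$[(\mathcal L+\beta)f-\ell]\vee\mathcal H(Df)=0. \tag{2.8}$$

Since $h\ge0$, the function $\mathcal H$ is finite, convex and Lipschitz, and

$$\mathcal H(q)\le0\iff -Gy\cdot q\le h(y)\ \text{ for all } y\in\mathbb Y. \tag{2.9}$$

In particular, $\mathcal H(q)\le0$ implies $\mathcal H(tq)\le0$ for $t\in[0,1]$.

DEFINITION 2.2 (*Constrained viscosity solution*). Let $u\in C_+(\mathbb X)$. We call $u$ a *subsolution* if

$$[\beta u(x)+\mathcal L\varphi(x)-\ell(x)]\vee\mathcal H(D\varphi(x))\le0$$

whenever $\varphi\in C^2(\mathbb X^o)$ and $u-\varphi$ attains its maximum over $\mathbb X^o$ at $x$. We call $u$ a *supersolution* if the same expression is nonnegative whenever $\varphi\in C^2(\mathbb X)$ and $u-\varphi$ attains its minimum over $\mathbb X$ at $x$. A function with both properties is a *constrained viscosity solution* of (2.8).

A *classical subsolution* is a real function $w$, of class $C^2$ near $\mathbb X$, such that $(\mathcal L+\beta)w\le\ell$ and $\mathcal H(Dw)\le0$ on $\mathbb X$. It may take negative values. Bounds on $w$ always refer to its values on $\mathbb X$.

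THEOREM 2.1. (i) *The functions $V$ and $\overline V$ belong to $C^c_{\mathrm{pol},+}(\mathbb X)$ if $m>0$, and to $C_{\mathrm b,+}(\mathbb X)$ if $m=0$.*

(ii) *Solvability. Both are constrained viscosity solutions of (2.8).*

(iii) *Uniqueness. For every $m\ge0$, $V$ is the maximal constrained viscosity solution in $C_{\mathrm{pol},+}(\mathbb X)$. If $m>0$, it is the only one in $C^c_{\mathrm{pol},+}(\mathbb X)$. If (2.7) holds, it is the only one in $C_{\mathrm{pol},+}(\mathbb X)$, for every $m\ge0$.*

(iv) $\overline V=V$.

REMARK 2.1. This contains Theorem 2.1 of [1]. There, parts (iii) and (iv) are proved under the further hypothesis that $\Sigma$ is nondegenerate or $\widehat u_1\cdot b>0$. The examples in Remark 2.2 of [1] show that uniqueness in $C_{\mathrm{pol},+}(\mathbb X)$ can fail without (2.7).

**3. Preliminary results.** By (2.5),

$$c^{-1}(1+|x|^m)\le1+\ell(x)\le c(1+|x|^m),\qquad x\in\mathbb X. \tag{3.1}$$

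Note that $\mathbb X+\mathbb X\subset\mathbb X$, and define

$$\omega(\delta)=\sup\Big\{\frac{|\ell(x+z)-\ell(x)|}{1+\ell(x)}:x,z\in\mathbb X,\ |z|\le\delta\Big\}. \tag{3.2}$$

This is finite by (3.1). Taking $r=|x|+1$ in (2.6) gives $\omega(\delta)\le c\,\widehat m(\delta)$ for $0<\delta\le1$. Hence $\omega(0+)=\omega(0)=0$.

Choose $\kappa$ so that the closed ball of radius $1/\kappa$ about $\widehat u_0$ lies in $\mathbb X$. Then

$$\xi+\kappa s\,\widehat u_0\in\mathbb X\qquad\text{whenever }\xi\in\mathbb R^k,\ |\xi|\le s. \tag{3.3}$$

We also use the bound $\mathbb E(|B|_t^*)^q\le c_q(1+t)^q$, valid for all $q\ge0$.

LEMMA 3.1. *The control $Y^*_t=\kappa|B|_t^*\,\widehat y_0$ belongs to $\mathcal A(x)$ for every $x\in\mathbb X$, and*

$$c_1|x|^m-c_2\le V(x)\le J(x,Y^*)\le c(1+\ell(x)).$$

PROOF. Admissibility follows from (3.3). The state satisfies $|X_t|\le|x|+(1+\kappa)|B|_t^*$, and

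$$\int_{[0,\infty)}e^{-\beta t}h(dY^*_t)=\kappa\beta\,h(\widehat y_0)\int_0^\infty e^{-\beta t}|B|_t^*\,dt.$$

With (3.1), this gives the upper bound. For an arbitrary admissible control, (2.2) gives $|X_t|\ge\widehat u_1\cdot X_t\ge a_0|x|-|B_t|$. Thus $|X_t|^m\ge(a_0|x|/2)^m-|B_t|^m$, and the lower bound follows from (2.5). $\square$

LEMMA 3.2. *There is a function $\omega_1$ with $\omega_1(0+)=0$ such that the following holds. If $x,x'\in\mathbb X$, $|x-x'|\le\delta$ and $Y\in\mathcal A(x)$, then $Y+\kappa\delta\widehat y_0\in\mathcal A(x')$ and*

$$1+J(x',Y+\kappa\delta\widehat y_0)\le(1+\omega_1(\delta))(1+J(x,Y)). \tag{3.4}$$

*In particular, $V$ is continuous on $\mathbb X$. Moreover,*

$$V(x)\le V(x+Gy)+h(y)\qquad\text{if } y\in\mathbb Y \text{ and } x,\,x+Gy\in\mathbb X. \tag{3.5}$$

PROOF. Let $Y\in\mathcal A(x)$ have state $X$, and let $y\in\mathbb Y$ be such that $z=x'+Gy-x\in\mathbb X$. Started from $x'$, the control $Y+y$ produces the state $X+z$, and is therefore admissible. It differs from $Y$ only in the jump at time $0$, and $h(Y_0+y)\le h(Y_0)+h(y)$. Hence, when $J(x,Y)<\infty$,

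$$J(x',Y+y)\le J(x,Y)+h(y)+\omega(|z|)\,(\beta^{-1}+J(x,Y)).$$

The case $z=0$ gives (3.5). For $y=\kappa\delta\widehat y_0$ we have $z\in\mathbb X$ by (3.3), and $|z|\le(1+\kappa)\delta$. This gives (3.4) with

$$\omega_1(\delta)=\kappa\delta\,h(\widehat y_0)+(1+\beta^{-1})\,\omega((1+\kappa)\delta).$$

Taking the infimum over $Y$ in (3.4) and exchanging $x$ and $x'$ shows that $\log(1+V)$ is uniformly continuous. $\square$

LEMMA 3.3. *Let $w$ be a classical subsolution and let $Y\in\overline{\mathcal A}(\Phi,x)$. Then $w(x)\le J(\Phi,x,Y)$ in each of the following cases:* (a) *$w$ is bounded;* (b) *$w$ has polynomial growth and $Y=Y^*$.*

PROOF. After multiplication by a cutoff equal to $1$ near $\mathbb X$, we may assume that $w\in C^2(\mathbb R^k)$. Put $q_s=\int_0^1Dw(X_{s-}+r(X_s-X_{s-}))\,dr$. Itô's formula, with the jump terms included in the last integral, reads

$$e^{-\beta t}w(X_t)=w(x)+M_t-\int_0^te^{-\beta s}(\mathcal L+\beta)w(X_s)\,ds+\int_{[0,t]}e^{-\beta s}q_s\cdot GY_s^\circ\,d|Y|_s,$$

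where $M$ is a continuous local martingale with $M_0=0$. The segment from $X_{s-}$ to $X_s$ lies in $\mathbb X$, so (2.9) gives $-q_s\cdot GY^\circ_s\le h(Y^\circ_s)$. Let $\tau_n=n\wedge\inf\{t:|M_t|\ge n\}$. Since $\ell,h\ge0$, we obtain

$$w(x)\le\mathbb E[e^{-\beta\tau_n}w(X_{\tau_n})]+J(\Phi,x,Y).$$

As $\tau_n\to\infty$, the expectation tends to zero by dominated convergence, provided that $Z=\sup_te^{-\beta t/2}|w(X_t)|$ is integrable. This is clear in case (a). In case (b), there are $c$ and $q$ such that

$$Z\le c\sum_{j\ge0}e^{-\beta j/2}(1+|B|^*_{j+1})^q,$$

and the sum has finite expectation. $\square$

**4. Solvability.** The aim of this section is the following result.

THEOREM 4.1. *The function $V$ is a constrained viscosity solution of (2.8), and $V=\overline V$. Every subsolution $u\in C_{\mathrm{pol},+}(\mathbb X)$ satisfies $u\le V$.*

We use two propositions. They are proved in Sections 6 and 7, using only Section 3 and the Appendix.

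PROPOSITION 4.1. *Every subsolution $u\in C_{\mathrm{pol},+}(\mathbb X)$ is the pointwise limit on $\mathbb X$ of a sequence of bounded classical subsolutions.*

PROPOSITION 4.2. *Suppose that the closed ball of radius $r>0$ about $x$ lies in $\mathbb X$, and let $\tau=1\wedge\inf\{t:|B_t|\ge r\}$. Then*

$$V(x)\le\mathbb E\Big[\int_0^\tau e^{-\beta s}\ell(x+B_s)\,ds+e^{-\beta\tau}V(x+B_\tau)\Big].$$

PROOF OF THEOREM 4.1. *Step 1: $V$ is a subsolution.* By Lemmas 3.1 and 3.2, $V\in C_{\mathrm{pol},+}(\mathbb X)$. Let $\varphi\in C^2(\mathbb X^o)$ satisfy $V\le\varphi$, with equality at $x\in\mathbb X^o$. For $y\in\mathbb Y_1$ and small $\varepsilon>0$, (3.5) gives

$$\varphi(x)\le\varphi(x+\varepsilon Gy)+\varepsilon h(y).$$

Hence $\mathcal H(D\varphi(x))\le0$. For small $r$, Proposition 4.2, the inequality $V\le\varphi$ and Itô's formula give

$$0\le\mathbb E\int_0^\tau e^{-\beta s}\,[\ell-(\mathcal L+\beta)\varphi](x+B_s)\,ds.$$

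If the bracket were negative at $x$, it would be negative on a small ball about $x$. This is impossible, because $\tau>0$. Thus $(\mathcal L+\beta)\varphi(x)\le\ell(x)$.

*Step 2: Maximality.* By Lemma 3.3(a), every bounded classical subsolution is at most $\overline V$. By Proposition 4.1, so is every subsolution $u\in C_{\mathrm{pol},+}(\mathbb X)$. Taking $u=V$ gives $V\le\overline V$, and therefore $V=\overline V$.

*Step 3: $V$ is a supersolution.* Suppose not. Then there are $x_0\in\mathbb X$ and $\varphi\in C^2(\mathbb X)$ such that $\varphi\le V$, $\varphi(x_0)=V(x_0)$, and

$$(\mathcal L+\beta)\varphi(x_0)<\ell(x_0),\qquad\mathcal H(D\varphi(x_0))<0.$$

Let $\varphi_\varepsilon(x)=\varphi(x)+\varepsilon^4-|x-x_0|^4$. By continuity, we can fix $\varepsilon>0$ so small that $\varphi_\varepsilon$ satisfies both strict inequalities on $N=\{x\in\mathbb X:|x-x_0|<\varepsilon\}$. Set $u=V\vee\varphi_\varepsilon$. Then $u=V$ outside $N$, and $u\in C_{\mathrm{pol},+}(\mathbb X)$.

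To see that $u$ is a subsolution, let $u-\phi$ attain its maximum over $\mathbb X^o$ at $x$, where $\phi\in C^2(\mathbb X^o)$. If $u(x)=V(x)$, then $V-\phi$ also attains its maximum at $x$, and Step 1 applies. Otherwise $x\in N$, $u(x)=\varphi_\varepsilon(x)$, and $\varphi_\varepsilon-\phi$ has an interior maximum at $x$. Then $D\phi(x)=D\varphi_\varepsilon(x)$ and $\mathcal L\phi(x)\le\mathcal L\varphi_\varepsilon(x)$, so the subsolution inequality again holds.

Step 2 now gives $u\le V$, whereas $u(x_0)=V(x_0)+\varepsilon^4$. This is a contradiction. $\square$

**5. Uniqueness.** It remains to bound supersolutions from below. No upper bound on their growth is needed.

THEOREM 5.1. *Let $v\in C_+(\mathbb X)$ be a supersolution. Then $v\ge V$ if either* (a) *$v$ has compact level sets, or* (b) *condition (2.7) holds.*

We first deduce the main result.

PROOF OF THEOREM 2.1. Parts (ii) and (iv), and the maximality in (iii), are contained in Theorem 4.1. Part (i) follows from (iv), Lemmas 3.1 and 3.2, and (3.1). A solution $v$ in either of the two uniqueness classes satisfies $v\le V$ by Theorem 4.1 and $v\ge V$ by Theorem 5.1. $\square$

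PROOF OF THEOREM 5.1. By Proposition 4.1 applied to $V$, it suffices to prove that $w\le v$ for every bounded classical subsolution $w$. Define

$$\psi(x)=\begin{cases}-C-e^{-\widehat u_1\cdot x}&\text{in case (a)},\\[2pt] -C-\gamma\,\widehat u_1\cdot x&\text{in case (b), where }\gamma=c_h/(2|G|).\end{cases}$$

Since $\widehat u_1\cdot x\ge0$ on $\mathbb X$, we can choose $C$ so large that $(\mathcal L+\beta)\psi\le0$ on $\mathbb X$. Also $\mathcal H(D\psi)<0$ on $\mathbb X$. Indeed, in case (a), (2.2) and $h\ge0$ give $\mathcal H(D\psi(x))\le-a_0e^{-\widehat u_1\cdot x}$. In case (b), $h\ge2\gamma$ on $\mathbb Y_1$, so $\mathcal H(D\psi)\le-\gamma$.

For $\varepsilon\in(0,1)$, let $\varphi=(1-\varepsilon)w+\varepsilon\psi$. Since $\ell\ge0$ and $\mathcal H$ is convex,

$$(\mathcal L+\beta)\varphi\le\ell,\qquad\mathcal H(D\varphi)<0\qquad\text{on }\mathbb X. \tag{5.1}$$

The function $v-\varphi$ tends to $+\infty$ as $|x|\to\infty$ in $\mathbb X$. In case (a), this is because $v\to\infty$ and $\varphi$ is bounded. In case (b), it is because $v\ge0$, $w$ is bounded and $\psi\to-\infty$ by (2.2). Hence $v-\varphi$ attains its minimum over $\mathbb X$ at some point $x$. The supersolution property and (5.1) give

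$$\beta v(x)+\mathcal L\varphi(x)\ge\ell(x)\ge\beta\varphi(x)+\mathcal L\varphi(x).$$

The minimum is therefore nonnegative, so $v\ge\varphi$ on $\mathbb X$. Let $\varepsilon\to0$. $\square$

**6. Bounded classical subsolutions.** We now prove the approximation result. We use twice the following consequence of (2.9). Suppose that $g$ is $C^2$ near $\mathbb X$, that $\varepsilon\ge0$, and that

$$(\mathcal L+\beta)g\le\ell+\varepsilon(1+\ell),\qquad\mathcal H(Dg)\le0\qquad\text{on }\mathbb X. \tag{6.1}$$

Then $N_\varepsilon g=(g-\varepsilon/\beta)/(1+\varepsilon)$ is a classical subsolution.

PROOF OF PROPOSITION 4.1. *Step 1: Smoothing.* For $\delta\in(0,1)$, choose $\chi\in C_c^\infty(\mathbb X^o)$ supported in $\{|z|\le\delta\}$, with $\int\chi^2=1$. Let

$$w(x)=w_\delta(x)=\int u(x+z)\,\chi(z)^2\,dz.$$

Since $\mathbb X+\mathbb X^o\subset\mathbb X^o$, this function is defined, smooth and nonnegative near $\mathbb X$. It has polynomial growth, and $w_\delta\to u$ pointwise on $\mathbb X$ as $\delta\to0$. By Lemma A.1 and (3.2), $w$ satisfies (6.1) with $\varepsilon=\omega(\delta)$.

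*Step 2: Growth.* Lemmas 3.3(b) and 3.1 give $N_{\omega(\delta)}w_\delta(x)\le J(x,Y^*)\le c(1+\ell(x))$. Letting $\delta\to0$, we obtain $u\le c(1+\ell)$. By (3.2), it follows that $u(x+z)\le c(1+\ell(x))$ for $x\in\mathbb X$ and $z\in\operatorname{supp}\chi$. Next, $Dw(x)=-2\int u(x+z)\chi(z)D\chi(z)\,dz$, so the Cauchy–Schwarz inequality gives

$$|Dw(x)|^2\le4w(x)\int u(x+z)\,|D\chi(z)|^2\,dz.$$

Thus there is a constant $C_\delta$ such that

$$w\le C_\delta(1+\ell),\qquad|Dw|^2\le C_\delta\,w\,(1+\ell)\qquad\text{on }\mathbb X. \tag{6.2}$$

*Step 3: Truncation.* For $\eta>0$, define the $C^2$ function

$$F(s)=F_\eta(s)=\int_0^s\big[(1-\eta\log(1+r))^+\big]^2\,dr,\qquad s>-1.$$

It is bounded on $[0,\infty)$, and $F_\eta(s)\to s$ locally uniformly there as $\eta\to0$. For $s\ge0$,

$$0\le F'(s)\le1,\qquad0\le-F''(s)\le\frac{2\eta}{1+s},\qquad F(s)-sF'(s)=-\int_0^srF''(r)\,dr\le2\eta s.$$

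The first of these bounds and (2.9) give $\mathcal H(D[F(w)])\le0$. By the chain rule, Step 1 and (6.2),

$$\begin{aligned}(\mathcal L+\beta)F(w)&=F'(w)\,(\mathcal L+\beta)w+\beta\,[F(w)-wF'(w)]-\tfrac12F''(w)\,Dw\cdot\Sigma Dw\\&\le\ell+\big[\omega(\delta)+(2\beta+|\Sigma|)\,C_\delta\,\eta\big](1+\ell).\end{aligned}$$

Choose $\eta=\eta(\delta)\le\delta$ so that $(2\beta+|\Sigma|)C_\delta\eta\le\delta$. Then $F(w)$ satisfies (6.1) with $\varepsilon=\omega(\delta)+\delta$. The functions

$$N_{\omega(\delta)+\delta}\,F_{\eta(\delta)}(w_\delta)$$

are therefore bounded classical subsolutions, and they converge to $u$ pointwise on $\mathbb X$ as $\delta\to0$. $\square$

**7. A dynamic programming inequality.** The control constructed below is idle until time $\tau$ and then follows one of finitely many nearly optimal controls.

PROOF OF PROPOSITION 4.2. Let $K$ be the closed ball in the statement, and let $\xi=x+B_\tau\in K$. Given $\delta>0$, partition $K$ into finitely many nonempty Borel sets $K_j$ of diameter at most $\delta$, and pick $x_j\in K_j$. By the strong Markov property, $\widetilde B_s=B_{\tau+s}-B_\tau$ is a Brownian motion with the law of $B$, independent of $\mathcal F_\tau$. Let $\widetilde J$ be the cost in the system generated by $\widetilde B$. In that system, choose controls $Y^j$, admissible for $x_j$, with $\widetilde J(x_j,Y^j)\le V(x_j)+\delta$. Define

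$$Y_t=0\quad\text{for }t<\tau,\qquad\qquad Y_{\tau+s}=Y^j_s+\kappa\delta\widehat y_0\quad\text{for }s\ge0,\text{ on }\{\xi\in K_j\}.$$

The process $Y$ is RCLL and has increments in $\mathbb Y$. It is $(\mathcal F_t)$-adapted, since $Y_{\tau+s}$ is $\mathcal F_{\tau+s}$-measurable for each $s$ and both the paths and the filtration are right-continuous. The state lies in $K$ before time $\tau$. On $\{\xi\in K_j\}$, it equals

$$(x_j+\widetilde B_s+GY^j_s)+(\xi-x_j+\kappa\delta\widehat u_0)$$

at time $\tau+s$, and both terms lie in $\mathbb X$. Thus $Y\in\mathcal A(x)$.

By independence, on $\{\xi\in K_j\}$ the conditional expectation given $\mathcal F_\tau$ of the cost incurred on $[\tau,\infty)$ equals $e^{-\beta\tau}\widetilde J(x',Y^j+\kappa\delta\widehat y_0)$, evaluated at $x'=\xi$. By (3.4), this is at most

$$e^{-\beta\tau}\big[(1+\omega_1(\delta))(1+V(x_j)+\delta)-1\big]\le e^{-\beta\tau}V(\xi)+o(1).$$

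Here $o(1)$ is deterministic and tends to zero with $\delta$, because $V$ is bounded and uniformly continuous on $K$. Add the cost incurred before $\tau$, take expectations, use $V(x)\le J(x,Y)$, and let $\delta\to0$. $\square$

## APPENDIX

For a kernel $\rho$ and a function $g$, write $\rho\star g(x)=\int g(x+z)\rho(z)\,dz$.

LEMMA A.1. *Let $u\in C_{\mathrm{pol},+}(\mathbb X)$ be a subsolution, and let $\rho\in C_c^\infty(\mathbb X^o)$ be nonnegative with integral one. Then $w=\rho\star u$ satisfies*

$$(\mathcal L+\beta)w\le\rho\star\ell,\qquad\mathcal H(Dw)\le0\qquad\text{on }\mathbb X.$$

PROOF. Fix $x_0\in\mathbb X$ and $y\in\mathbb Y$. Put $\mathcal M=\mathcal L+\beta-Gy\cdot D$ and $f=\ell+h(y)\ge0$. It suffices to show that

$$\mathcal Mw(x_0)\le\rho\star\ell(x_0)+h(y). \tag{A.1}$$

Indeed, $y=0$ gives the first assertion. Replacing $y$ by $ty$, dividing by $t$ and letting $t\to\infty$ gives the second. By Definition 2.2 and (2.9), every $\varphi\in C^2(\mathbb X^o)$ satisfies

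$$\mathcal M\varphi(x)\le f(x)\quad\text{if $u-\varphi$ attains a positive maximum over $\mathbb X^o$ at $x$.} \tag{A.2}$$

We first localize. Choose $\theta\in C_c^\infty(\mathbb X^o)$ equal to $1$ near the compact set $K=x_0+\operatorname{supp}\rho$. Choose a polynomial $P$ with $P\ge u$ on $\mathbb X$, and let $\zeta=(1-\theta)P$. Set $\widetilde u=(u-\zeta)^+$ on $\mathbb X$ and $\widetilde u=0$ elsewhere. Then $\widetilde u$ is continuous and vanishes outside $\operatorname{supp}\theta$. Take a nonnegative $\widetilde f\in C_c(\mathbb R^k)$ equal to $f+|\mathcal M\zeta|$ on $\operatorname{supp}\theta$. Near $K$ we have $\widetilde u=u$ and $\widetilde f=f$.

For $\lambda>0$ and bounded continuous $g$, let

$$R_\lambda g(x)=\mathbb E\int_0^\infty e^{-(\lambda+\beta)t}g(x+B_t+tGy)\,dt.$$

The operator $R_\lambda$ is positive, bounded in the supremum norm, and commutes with $\rho\,\star$. Moreover, $\lambda R_\lambda g\to g$ pointwise as $\lambda\to\infty$. If $g\in C_c^\infty(\mathbb R^k)$, differentiation under the integral and Itô's formula show that $R_\lambda g$ is smooth and

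$$(\lambda+\mathcal M)R_\lambda g=R_\lambda(\lambda+\mathcal M)g=g.$$

We claim that

$$\widetilde u\le R_\lambda(\lambda\widetilde u+\widetilde f). \tag{A.3}$$

Let $g\in C_c^\infty(\mathbb R^k)$ satisfy $g\ge\lambda\widetilde u+\widetilde f$, and let $\varphi=R_\lambda g\ge0$. Suppose that $\widetilde u-\varphi$ is positive somewhere. It then attains a positive maximum at a point $x\in\operatorname{supp}\theta$, where $\widetilde u(x)=u(x)-\zeta(x)$. Since $u-\zeta\le\widetilde u$ on $\mathbb X^o$, the function $u-(\zeta+\varphi)$ also attains a positive maximum at $x$. By (A.2), $\mathcal M\varphi(x)\le f(x)-\mathcal M\zeta(x)\le\widetilde f(x)$. Hence

$$\lambda\varphi(x)=g(x)-\mathcal M\varphi(x)\ge\lambda\widetilde u(x),$$

a contradiction. Thus $\widetilde u\le R_\lambda g$. Letting $g$ converge uniformly to $\lambda\widetilde u+\widetilde f$ proves (A.3).

Now let $\widetilde w=\rho\star\widetilde u\in C_c^\infty(\mathbb R^k)$. Applying $\rho\,\star$ to (A.3) gives

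$$R_\lambda(\lambda\widetilde w+\mathcal M\widetilde w)=\widetilde w\le R_\lambda(\lambda\widetilde w+\rho\star\widetilde f).$$

Therefore $\lambda R_\lambda(\mathcal M\widetilde w-\rho\star\widetilde f)\le0$, and letting $\lambda\to\infty$ yields $\mathcal M\widetilde w\le\rho\star\widetilde f$. Since $\widetilde w=w$ near $x_0$ and $\rho\star\widetilde f(x_0)=\rho\star\ell(x_0)+h(y)$, this proves (A.1). $\square$
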